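\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\eps{\varepsilon}

\title{Asymptotic $\chi$-Boundedness without Exact Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reed and Yuditsky proved that if $H$ is a tree, or a cycle other than $C_6$, then almost all graphs with no induced copy of $H$ have $\chi=\omega$. Their proof rests on separate exact structure theorems for several classes of trees and cycles. We give one direct argument for all trees and all cycles of length at least seven, starting from the rough structure that is available in every hereditary family. For $C_6$, we improve their bounding function from $(1+o(1))w^2/\log w$ to $O(w^2/\log^2 w)$.
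\end{abstract}

\section{Overview}

The chromatic number $\chi(G)$ of a graph is at least its clique number $\omega(G)$, and may be arbitrarily larger. Call $G$ {\it $H$-free} if none of its induced subgraphs is isomorphic to $H$. Gy\'arf\'as \cite{G87} and Sumner \cite{S81} conjectured that, for each tree $T$, some function of $\omega$ bounds $\chi$ on the $T$-free graphs. Reed and Yuditsky \cite{RYchi} showed that much more is true of almost all\footnote{Graphs are labelled, with vertex set $[n]$, and ``almost all'' refers to a proportion tending to one with $n$. Logarithms are to base two, and $+$ between graphs denotes disjoint union.} of these graphs. We reprove their first two theorems and strengthen the third.

\begin{theorem}\label{trees}
If $T$ is a tree, then $\chi(G)=\omega(G)$ for almost every $T$-free graph $G$.
\end{theorem}

\begin{theorem}\label{cycles}
If $k\ne6$, then $\chi(G)=\omega(G)$ for almost every $C_k$-free graph $G$.
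\end{theorem}

\begin{theorem}\label{six}
There is a constant $a$ such that $\chi(G)\le a\,\omega(G)^2/\log^2\omega(G)$ for almost every $C_6$-free graph $G$.
\end{theorem}

The smallest cases are classical and, as in \cite{RYchi}, we quote them. All $P_4$-free graphs are perfect \cite{Se}, and so are almost all $C_k$-free graphs for $k=3,4,5$ \cite{EKR,PS91,PS92}.

In the remaining cases we study graphs in which no neighbourhood has a short description in terms of the rest of the graph. We show that such a graph has $\chi=\omega$, and that a new vertex can be added to it in many ways. The second fact shows, by induction on $n$, that almost every $H$-free graph is of this kind. Section \ref{setup} gives this induction and Section \ref{sec6} deals with $C_6$. The two facts are proved in Sections \ref{secext} and \ref{seccol}.

\subsection{What Is Avoided, and What Is Borrowed?}

The proof in \cite{RYchi} begins from exact descriptions of almost all $H$-free graphs. There are seven for trees \cite{RY}, and further ones for odd cycles \cite{BB} and even cycles \cite{R} (see also \cite{KKOT}). It also needs a lemma controlling the number of partitions of each graph. We use none of these results. We leave a bounded set of vertices unclassified, and we never decide which of the competing structures is the most common. Our starting point is the general work of Alon, Balogh, Bollob\'as and Morris \cite{ABBM}, on which \cite{R} also builds.

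The closest work in method is that of Norin and Yuditsky \cite{NY}. They introduced Kolmogorov complexity to this subject, and showed how to exploit a lower bound on the ratio between the numbers of graphs on $n$ and on $n-1$ vertices. Inductions on this ratio go back at least to \cite{EKR}. The structure theorem of \cite{NY} requires the family to be {\it apex-free}, which fails when $H$ is a long even cycle or a tree with a perfect matching. Lemmas \ref{extend} and \ref{absorb} are what allow us to tolerate exceptional vertices in those cases.

Merging the colourings of the parts by Hall's theorem is the idea of \cite{RYchi}. The partitions of $P_6$ and $M_6$ below, and the use of a matching in the lower bound, come from \cite{RY}. Lemma \ref{far} adapts an argument of \cite{ABBM}.

\section{Incompressible Graphs and their use in Colouring}\label{setup}

From now on $H$ is a cycle of length at least six, or a tree which is not an induced subgraph of $P_4$. Let $r+1$ be the least number of cliques partitioning $V(H)$, so that $r\ge2$. Put $h=\max(|V(H)|,5)$. We write $E_j$ for the edgeless graph on $j$ vertices, and set $K=K_h$ and $E=E_h$.

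\begin{definition}
$H$ {\em fits into} $(F_1,\dots,F_s)$ if $V(H)$ can be split into $s$ possibly empty pieces, the $i$th of which induces a copy of an induced subgraph of $F_i$.
\end{definition}

\begin{lemma}\label{fit}
\begin{itemize}
\item[(a)] $H$ fits into every list of $r+1$ graphs from $\{K,E\}$, and into every list of $r$ such graphs in which $E$ appears twice.
\end{itemize}
If $H\neq C_6$ then the following also hold, all lists having length $r$.
\begin{itemize}
\item[(b)] For $F=P_4$, for $F=2K_2$, and for at least one $F\in\{P_3+K_1,K_2+2K_1\}$, the graph $H$ fits into $(F,B_2,\dots,B_r)$ for all $B_j\in\{K,E\}$.
\item[(c)] Suppose $F$ has an edge and a stable set of size three. Then $H$ fits into $(F,Y,K,\dots,K)$ for every three-vertex graph $Y\ne K_3$. If $H$ has no perfect matching, it fits into $(F,K,\dots,K)$.
\end{itemize}
\end{lemma}

\begin{proof}
Lists in which $E$ appears twice are no problem: either $H$ is bipartite, or $r\ge3$ and $H$ is bipartite after deleting a vertex. The rest of (a) is clear for $C_6$, so let $H\ne C_6$.

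Partition $H$ into $r+1$ cliques. Choose three of them, including a singleton if there is one, whose union induces a connected graph $J$. Then $J$ is a tree, and $H-J$ consists of $r-2$ cliques. Attaching a new leaf to each singleton turns $J$ into a six-vertex tree with a perfect matching. There are two such trees: the path $P_6=123456$, and the tree $M_6$ formed by the path $12345$ and the edge $36$. They split as follows.
\[
\begin{array}{c|c|c}
 & P_6 & M_6\\ \hline
3456,\ 12 & P_4,\ K_2 & P_4,\ K_2\\
1256,\ 34 & 2K_2,\ K_2 & \\
1245,\ 36 & & 2K_2,\ K_2\\
1456,\ 23 & P_3+K_1,\ K_2 & K_2+2K_1,\ K_2\\
135,\ 246 & E_3,\ E_3 & E_3,\ E_3\\
146,\ 235 & E_3,\ \overline{P_3} & E_3,\ \overline{P_3}\\
156,\ 234 & \overline{P_3},\ P_3 & E_3,\ P_3\\
123,\ 456 & P_3,\ P_3 &
\end{array}
\]
The first four rows give (b) when no $B_j$ is $E$. The sixth gives (a) and (b) when $E$ appears once, since $\overline{P_3}$ is a union of two cliques and is induced in each $F$ named in (b).

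In (c), $F$ contains $E_3$ and one of $P_3,\overline{P_3}$, so the last four rows give the first claim. If $H$ has no perfect matching then $J$ is an induced subgraph of $P_5$ or of $M_6-5$. Each of these splits both as $(P_3,K_2)$ and as $(\overline{P_3},K_2)$, which gives the second claim.
\end{proof}

Let $\cF_n$ be the set of $H$-free graphs on $[n]$, and $f_n=|\cF_n|$. Take $r$ cliques of nearly equal size and add any edges between them. The result is $H$-free. If $H$ has a perfect matching, we may also delete any matching from the first clique: as $H$ has girth at least five, a copy of it could use at most $3+2(r-1)<|V(H)|$ vertices. Hence
\begin{equation}\label{lower}
\log f_n\ge\Big(1-\frac1r\Big)\binom n2+
\begin{cases}\Omega(n\log n)&\text{if $H$ has a perfect matching,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}

A vertex set is {\it $U(k)$-free} if it has no disjoint subsets $A,B$ such that $|B|=k$ and every subset of $B$ equals $N(a)\cap B$ for some $a\in A$.

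\begin{theorem}[{\cite[Theorems 1 and 2]{ABBM}}]\label{abbm}
Let $\cF$ be a hereditary family. Let $r$ be the largest integer such that, for some $s$, $\cF$ contains all graphs which can be partitioned into $s$ stable sets and $r-s$ cliques. There are $k$ and $\rho>0$ such that almost every $n$-vertex graph in $\cF$ has a partition $Q_0,\dots,Q_r$ with $|Q_0|\le n^{1-\rho}$ and $Q_1,\dots,Q_r$ all $U(k)$-free. For large $n$, at most $2^{n^{2-\rho}}$ graphs on $[n]$ are $U(k)$-free.
\end{theorem}

By Lemma \ref{fit}(a), this $r$ agrees with ours for the $H$-free graphs.

We count using Kolmogorov complexity \cite{LV}. Let $\kappa(x\mid y)$ be the length of a shortest binary program, for a fixed universal machine, which computes $x$ from $y$. Only three elementary facts are needed.
\begin{itemize}
\item For each $y$, fewer than $2^{a+1}$ objects $x$ have $\kappa(x\mid y)\le a$.
\item A member of a computed set of size $N$ can be specified with $\log N+O(1)$ bits.
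\item Boundedly many descriptions of length polynomial in $n$ can be concatenated at a cost of $O(\log n)$ bits.
\end{itemize}
The {\it first} object with a given property means the lexicographically first.

\begin{definition}
A graph $G\in\cF_n$ is {\em incompressible} if
\begin{itemize}
\item[(I1)] it has a partition $Q_0,\dots,Q_r$ as in Theorem \ref{abbm};
\item[(I2)] $\kappa(G)\ge\log f_n-\log n$; and
\item[(I3)] $\kappa(N(v)\mid G-v)\ge(1-1/r)n-4\log n$ for every vertex $v$.
\end{itemize}
\end{definition}

Almost every graph in $\cF_n$ satisfies (I1) and (I2). The following is our main technical result.

\begin{theorem}\label{main}
Let $H\neq C_6$ and let $n$ be sufficiently large. Every incompressible $G\in\cF_n$
\begin{itemize}
\item[(i)] extends to at least $2^{(1-1/r)n}/n$ graphs in $\cF_{n+1}$, and
\item[(ii)] satisfies $\chi(G)=\omega(G)$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{trees} and \ref{cycles}]
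Call $n$ {\it good} if $f_n\ge2^{(1-1/r)n}f_{n-1}/n^2$. There are infinitely many good $n$, since otherwise $\log f_n\le(1-1/r)\binom{n+1}2-2\log n!+O(1)$, contrary to \eqref{lower}.

Choosing $v$, then $G-v$, then $N(v)$, we see that at most $2nf_{n-1}2^{(1-1/r)n}/n^4$ graphs violate (I3). For good $n$ this is at most $2f_n/n$, so all but $o(f_n)$ graphs in $\cF_n$ are incompressible. For large good $n$, part (i) now gives $f_{n+1}\ge2^{(1-1/r)n}f_n/(2n)$, and so $n+1$ is good. Thus every large $n$ is good, and (ii) completes the proof.
\end{proof}

To prove a statement about all sufficiently large graphs, we take an arbitrary sequence of them with $n\to\infty$ and verify the statement along a subsequence. All asymptotic notation refers to this sequence. A set is {\it large} if it has size $\Omega(n)$. By passing to a subsequence, we may assume that any given set is large or has size $o(n)$.

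A {\it packing} is a family of pairwise disjoint tuples of vertices, of bounded length. Empty tuples are allowed and may be repeated. A {\it prescription} for several tuples says, in terms of positions only, which pairs of vertices from different tuples are to be adjacent and which are not. We call $Q_1,\dots,Q_r$ the {\it parts}.

\begin{lemma}\label{cross}
Assume (I1) and (I2). Then each part has size $n/r+o(n)$. If $\cA_1,\dots,\cA_s$ are large packings, $s\le r$, and no part meets two of them, then each prescription is met by some $A_1\in\cA_1,\dots,A_s\in\cA_s$.
\end{lemma}

\begin{proof}
The partition, the edges inside the parts and the edges meeting $Q_0$ take $o(n^2)$ bits to describe. At most $(1-1/r)n^2/2$ {\it cross pairs} remain. By (I2) and \eqref{lower}, their adjacencies cannot be described with $(1-1/r)n^2/2-\Omega(n^2)$ bits. This gives the sizes.

In each $\cA_i$ choose $p=\Omega(n)$ tuples avoiding $Q_0$, and number them from $0$. They can be listed with $O(n\log n)$ bits. For $0\le x,y<p/s$, select the tuples numbered $x,x+y,\dots,x+(s-1)y$ from $\cA_1,\dots,\cA_s$ respectively. Two selections share at most one tuple, so the prescription concerns disjoint sets of cross pairs for different selections. If it always fails, we save $\Omega(p^2)$ bits, a contradiction.
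\end{proof}

\section{The Case of $C_6$}\label{sec6}

Reed \cite{R} found the exact structure of almost all $C_6$-free graphs. We need only a weak form of it, which follows at once from Lemma \ref{cross}.

\begin{proof}[Proof of Theorem \ref{six}]
Here $r=2$. Assume (I1) and (I2). As $C_6$ fits into $(E_3,E_3)$, one part, say $Q_2$, has only $o(n)$ disjoint copies of $E_3$. As $C_6$ fits into $(E_2,2K_2)$, either $Q_1$ has only $o(n)$ disjoint copies of $E_2$, or $Q_2$ has only $o(n)$ disjoint induced copies of $2K_2$. In either case, deleting $o(n)$ vertices from a part leaves $l\ge n/3$ vertices inducing neither $E_3$ nor $2K_2$.

On these vertices $\overline G$ has girth at least five, and hence average degree at most $\sqrt l$. Shearer \cite{Sh} proved that a triangle-free graph with $l$ vertices and average degree at most $d$ has a stable set of size $(1-o(1))l\ln d/d$ as $d\to\infty$. So $\omega(G)\ge a'\sqrt n\log n$ for an absolute constant $a'>0$. Since $\chi(G)\le n$, the theorem follows.
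\end{proof}

\section{The Proof of Theorem \ref{main}(i)}\label{secext}

In this section and the next, $H\neq C_6$ and $G$ is incompressible.

\subsection{Removing All but Boundedly Many Exceptions}

We use a standard fact about set systems.

\begin{lemma}[{\cite[Lemma 10]{ABBM}}]\label{venn}
For all $\delta>0$ and $t$ there are $L$ and $\delta'>0$ such that the following holds for large $m$. Among any $L$ subsets of an $m$-set with pairwise symmetric differences of size at least $\delta m$, there are $t$ whose Venn diagram has at least $\delta'm$ points in each of its $2^t$ cells.
\end{lemma}

Two vertices are {\it $\delta$-far on $Q_i$} if their neighbourhoods differ on at least $\delta n$ vertices of $Q_i$.

\begin{lemma}\label{far}
Fix $\delta>0$. A set of vertices has bounded size if either (a) its members are pairwise $\delta$-far on every part, or (b) it lies in a part on which its members are pairwise $\delta$-far.
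\end{lemma}

\begin{proof}
Case (b) follows from Lemma \ref{venn}, as the parts are $U(k)$-free.

Suppose (a) fails, and put $q=4^h$. Apply Lemma \ref{venn} to each part in turn, and then Ramsey's theorem. We obtain a clique or stable set $W$ of size $h2^{rq}$ such that, in each part, each subset of $W$ is the neighbourhood in $W$ of a large set of vertices. Label the vertices of $W$ with the subsets of $[r]\times[q]$, using each label $h$ times.

In $Q_i\setminus W$ take a large packing of $q$-tuples whose $a$th entries are adjacent to exactly those vertices of $W$ whose label contains $(i,a)$. By Ramsey's theorem, we may assume that the same $h$ positions induce the same $B_i\in\{K,E\}$ in all these tuples. Now $H$ fits into $(G[W],B_1,\dots,B_r)$. Lemma \ref{cross} embeds the last $r$ pieces in one tuple from each part. Every possible adjacency to these tuples is shown by $h$ vertices of $W$, so the first piece can be embedded too. This is a contradiction.
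\end{proof}

For fixed $0<\eps<1/(3r)$, define
\[
V_i(\eps)=\{v:\kappa(N(v)\cap Q_i\mid G-v)\le\eps n\},\qquad Z(\eps)=[n]\setminus\bigcup_{i=1}^r V_i(\eps).
\]

\begin{lemma}\label{home}
The sets $V_i=V_i(\eps)$ are disjoint, $|V_i\triangle Q_i|=o(n)$ and $|Z(\eps)|=O(1)$. For every vertex $v$ we have $\kappa(V_1,\dots,V_r\mid G-v)=O(\log n)$.
\end{lemma}

\begin{proof}
Given $v$, let $Q'_1,\dots,Q'_r$ be the first disjoint $U(k)$-free sets in $G-v$ of size $\min_{i\ge1}|Q_i|-1$. By Lemma \ref{cross}, a $U(k)$-free set cannot have large intersections with two parts. So after renumbering, $|Q'_i\triangle Q_i|=o(n)$ for all $i$. In particular, the parts can be computed from $G-v$ and $o(n)$ bits.

If $v$ lay in two of the $V_i$, then $N(v)$ could be described from $G-v$ with $(1-2/r+2\eps+o(1))n$ bits, contrary to (I3). So the $V_i$ are disjoint.

Choose $\delta>0$ so that any set of at most $3\delta n$ vertices can be described with $\eps n/2$ bits. Let $V'_i$ consist of the $u\ne v$ for which some $u'\notin\{u,v\}$ satisfies $|(N(u)\triangle N(u'))\cap Q'_i|\le2\delta n$. Naming $u'$ and the difference on $Q_i$ shows that $V'_i\subseteq V_i$.

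Any two vertices outside $V'_i\cup\{v\}$ are $\delta$-far on $Q_i$. By Lemma \ref{far}, only $O(1)$ vertices lie outside $\bigcup_i V'_i$, and $|Q_i\setminus V'_i|=O(1)$. This gives the claims about sizes, and shows that $|V_i\setminus V_i'|=O(1)$. Finally, the $V'_i$ can be computed from $G-v$ and $O(\log n)$ bits, and hence so can the $V_i$.
\end{proof}

Thus Lemma \ref{cross} also holds with the $V_i$ as the parts: we just discard $o(n)$ tuples.

We now fix $\eps$. Put $b=4h$ and $M=2^{(b+2)^2}$. Say that $Q_i$, or $V_i$, is {\it rich in $F$} if it contains a large packing of induced copies of $F$. Pass to a subsequence on which, for some $0<\eta<1/(5r)$, all $i$ and all $F$ with at most $h$ vertices, a maximum such packing in $Q_i$ has size $o(n)$ or at least $2\eta n$. Set
\[
\eps=\eta/(2M),\qquad V_i=V_i(\eps),\qquad Z=Z(\eps).
\]
By Ramsey's theorem, each $V_i$ is rich in $K$ or in $E$. By Lemmas \ref{fit}(a) and \ref{cross}, at most one is rich in $E$.

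\subsection{The Edges Leaving a Vertex}

For $v\in V_i$ put
\[
\sigma(v)=\kappa(N(v)\cap V_i\mid G-v)+n/r-|V_i|.
\]
Then $\sigma(v)\le\eps n+o(n)$, and so $M\sigma(v)\le\eta n$. Suppose $N(v)\setminus V_i$ lies in a family which contains at most a proportion $2^{-a}$ of the subsets of $[n]\setminus V_i$, and which can be computed from $G-v$ and $O(\log n)$ bits. Then $N(v)$ has a description of length $(1-1/r)n+\sigma(v)-a+O(\log n)$, so (I3) gives
\begin{equation}\label{save}
a\le\sigma(v)+O(\log n).
\end{equation}

\begin{lemma}\label{local}
Let $X$ be a tuple of at most $b$ vertices outside $Z$. Let $\cA$ be a packing of tuples of length at most $b$, avoiding every $V_i$ that meets $X$. Suppose that $|\cA|/\log n\to\infty$, and that for all $v\in X$,
\[
\kappa(\cA\mid G-v)=O(\log n)\quad\text{and}\quad|\cA|\ge M\sigma(v).
\]
Then each prescription is met by $X$ and $A$ for at least $|\cA|/M$ tuples $A\in\cA$.
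\end{lemma}

\begin{proof}
Take the vertices $v\in X$ in turn, each time keeping only the tuples to which $v$ is joined as prescribed. We claim that each step keeps at least a proportion $2^{-b-1}$ of the tuples, which suffices.

Consider a first failure, at $v$. The current family $\cB$ has size at least $2^{-b(b+1)}|\cA|$, and can be computed from $G-v$ and $O(\log n)$ bits. A uniformly random neighbourhood would keep each tuple independently with probability at least $2^{-b}$. By Chernoff's bound, it would fail with probability at most $2^{-a}$, where $a=2^{-b-3}|\cB|\ge2|\cA|/M$. This contradicts \eqref{save}.
\end{proof}

In the next lemma the sets $V_i$ may be numbered in any order.

\begin{lemma}\label{embed}
Suppose $H$ fits into $(G[X],F_2,\dots,F_r)$, where $X\subseteq V_1$, each $F_j$ has at most $h$ vertices, and $V_j$ is rich in $F_j$ for $j\ge3$. Then $V_2$ is not rich in $F_2$. If $\sigma(v)=O(\log n)$ for all $v\in X$, then $V_2$ has only $O(\log n)$ disjoint induced copies of $F_2$.
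\end{lemma}

\begin{proof}
We may assume $|X|\le h$. For $j\ge2$ let $\cA_j$ be the first maximum packing of induced copies of $F_j$ in $V_j$. It can be computed from $G[V_j]$. If $V_2$ is rich in $F_2$, Lemma \ref{local} gives a large subfamily of each $\cA_j$ joined to $X$ as $H$ requires. Lemma \ref{cross} then yields an induced $H$.

If the second claim fails, we may assume $|\cA_2|/\log n\to\infty$. Lemma \ref{local} gives a member of $\cA_2$ joined correctly to $X$. Add it to $X$, and treat $\cA_3,\dots,\cA_r$ as before.
\end{proof}

By Lemmas \ref{fit}(b) and \ref{embed}, each $G[V_i]$ is $P_4$-free and $2K_2$-free, and omits one of $P_3+K_1$ and $K_2+2K_1$. By Wolk's theorem \cite{W}, the first two properties mean that there is a rooted forest on $V_i$ in which two vertices are non-adjacent in $G$ exactly when one is an ancestor of the other. Fix the first such forest. Its leaves (the childless vertices) form a clique, and its root-to-leaf paths are stable sets covering $V_i$. So
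\begin{equation}\label{perfect}
\chi(G[V_i])=\omega(G[V_i])=\text{the number of leaves}.
\end{equation}

Each tree of the forest has at most one vertex with two or more children. Otherwise one such vertex $x$ is an ancestor of another, $y$. Let $y_1,y_2$ be children of $y$, and let $z$ be a child of $x$ off the path to $y$. Then $\{x,y,y_1,y_2\}$ induces $K_2+2K_1$ and $\{x,y,y_1,z\}$ induces $P_3+K_1$, a contradiction. So each tree consists of a path from the root, its {\it stem}, together with no or at least two paths, its {\it legs}, hanging from the end of the stem.

Two vertices of $V_i$ are {\it twins} if they have the same neighbours in the rest of $V_i$. Vertices of the same stem or leg are twins. So are two leaves with the same parent, or with no parent. It follows that every $V_i$ contains twins. If $v\in V_i$ has a twin then $\kappa(N(v)\cap V_i\mid G-v)=O(\log n)$, and \eqref{save} with $a=0$ gives $|V_i|\le n/r+O(\log n)$. Since $|Z|=O(1)$, we conclude that
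\begin{equation}\label{balance}
|V_i|=n/r+O(\log n),\qquad\text{and}\qquad\sigma(v)=O(\log n)\text{ if $v$ has a twin}.
\end{equation}

\subsection{Adding a Vertex}

The next lemma proves Theorem \ref{main}(i).

\begin{lemma}\label{extend}
$G$ extends to at least $2^{(1-1/r)n-O(1)}$ graphs in $\cF_{n+1}$.
\end{lemma}

\begin{proof}
We may assume $|V_1|\le n/r$. In the forest on $V_1$, let $U$ be a large stem or leg if there is one. Failing that, let $U$ be a large tree, and failing that, let $U=V_1$. In each case, every vertex of $V_1$ has either $o(n)$ neighbours or $o(n)$ non-neighbours in $U$.

We define large sets $U=U_0\supseteq\dots\supseteq U_h$ and bounded sets $\emptyset=Z_0\subseteq\dots\subseteq Z_h$. Given $U_j$, choose a constant $0<\eps_j\le\eps$ with $|U_j|\ge2M\eps_jn$. Put $Z_{j+1}=Z_j\cup(Z(\eps_j)\setminus V_1)$. Let $U_{j+1}$ be a largest subset of $U_j$ whose members have the same neighbours in $Z_{j+1}$.

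Add a vertex $w$. Join it to those vertices of $V_1$ which are adjacent to most of $U$, and to those vertices of $Z_h$ which are adjacent to $U_h$. Choose its edges to the remaining $n-|V_1|-O(1)$ vertices arbitrarily. We show that the result is always $H$-free.

Suppose $X\cup\{w\}$ induces $H$. As $|X|<h$, the set $X$ misses $Z_{j+1}\setminus Z_j$ for some $0\le j<h$. Each $x\in X'=X\setminus(V_1\cup Z_j)$ then lies in $V_i(\eps_j)\subseteq V_i$ for some $i\ne1$, so $M\sigma(x)\le|U_j|$. Also, $U_j$ can be computed from $G-x$ and $O(\log n)$ bits. By Lemma \ref{local}, a large set of vertices of $U_j$ agree with $w$ on $X'$. All of them agree with $w$ on $Z_j$, and all but $o(n)$ lie outside $X$ and agree with $w$ on $X\cap V_1$. Replacing $w$ by one of these gives an induced $H$ in $G$, a contradiction.
\end{proof}

\section{Incompressible graphs satisfy $\chi=\omega$}\label{seccol}

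Put $c=\omega(G)$. We colour each $V_i$ with $c$ small classes, find room for the vertices of $Z$, and then merge the colourings.

\begin{lemma}\label{small}
Each $V_i$ can be partitioned into at most $c$ stable sets of size at most four. If $V_i$ is rich in $E$, then $c-\Omega(n)$ such sets suffice.
\end{lemma}

\begin{proof}
Say $i=1$. If $V_1$ has no stable set of size five, then it is not rich in $E$, and \eqref{perfect} gives the result.

Suppose next that $V_1$ is stable. The other $V_j$ are then rich in $K$. By Lemmas \ref{fit}(c) and \ref{embed}, with $F=G[V_2]$ and $Y=E_3$, the set $V_2$ contains no stable triple. So $c\ge|V_2|/2$ by \eqref{perfect}, whereas $V_1$ needs only $\lceil|V_1|/4\rceil$ sets.

We may thus assume that $V_1$ contains an edge and a stable set of size five. We apply Lemmas \ref{fit}(c) and \ref{embed} with $F=G[V_1]$. At most one $V_j$ is rich in $E$, and taking $Y=E_3$ shows that it cannot have $j\ge2$. So $V_2,\dots,V_r$ are rich in $K$. It follows that $H$ has a perfect matching, and that none of $V_2,\dots,V_r$ is rich in a three-vertex graph other than $K_3$.

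Let $\nu_j$ be the maximum number of disjoint non-adjacent pairs in $V_j$. We have just seen that $\nu_j=o(n)$ for $j\ge2$. Now $V_1$ can be partitioned into $|V_1|-\nu_1$ stable sets of size at most two, and $V_j$ contains a clique of size $|V_j|-2\nu_j$. By \eqref{balance},
\begin{equation}\label{slack}
c-(|V_1|-\nu_1)\ge\nu_1-2\nu_2-O(\log n).
\end{equation}
So we are done if $\nu_1=\Omega(n)$, which includes the case that $V_1$ is rich in $E$. Assume $\nu_1=o(n)$.

By \eqref{perfect}, the forest on $V_j$ has at most $2\nu_j$ non-leaves. Hence two leaves in $V_1$ have the same parent or no parent, and these are adjacent twins. A stable set of size five lies within one stem and one leg, so $V_1$ also contains three pairwise non-adjacent twins. Let $X$ consist of these two sets of twins. By Lemma \ref{fit}(c) with $F=G[X]$, together with \eqref{balance} and the second claim of Lemma \ref{embed}, we have $\nu_j=O(\log n)$ for all $j\ge2$.

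If $\nu_1\le\log^2n$, we can describe all the forests with $O(n\log\log n)$ bits, by listing the non-leaves and then each vertex's parent. The partition and the edges meeting $Z$ take $O(n)$ bits. Thus $\kappa(G)\le(1-1/r)n^2/2+O(n\log\log n)$, contrary to (I2) and \eqref{lower}. So $\nu_1>\log^2n$, and the right side of \eqref{slack} is positive.
\end{proof}

Let $\cC_i$ be the first partition of $V_i$ into as few stable sets of size at most four as possible, padded with empty sets so that it has exactly $c$ classes. Note that $c\ge|V_i|/4$, so $c-|Z|\ge\eta n$.

\begin{lemma}\label{absorb}
For each $z\in Z$ and each $i$, there are $\Omega(n)$ classes of $\cC_i$ containing no neighbour of $z$.
\end{lemma}

\begin{proof}
If $V_i$ is rich in $E$, the empty classes will do. Assume it is not.

Fix $q\ge2h$ with $\log(2q^h)\le\eps q/2$. In each $V_j$ take the first maximal family of disjoint $q$-sets which are cliques or stable sets, and call them {\it tiles}. They cover all but $4^q$ vertices of $V_j$. A tile is {\it split} if it contains at least $h$ neighbours and $h$ non-neighbours of $z$. There are at most $2q^h$ ways to join $z$ to a tile without splitting it. So if only $o(n)$ tiles of $V_j$ were split, we could describe $N(z)\cap Q_j$ from $G-z$ with $\eps n/2+o(n)$ bits, contrary to $z\in Z$. Hence each $V_j$ has a large family of split tiles which are all cliques or all stable. In $V_i$ they are cliques.

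Suppose $z$ has a neighbour in all but $o(n)$ classes of $\cC_i$. From each of these split cliques in $V_i$ take two non-neighbours $x,x'$ of $z$. For all but $o(n)$ of them, the class of $x$ contains a neighbour $y$ of $z$. Then $zy$ and $xx'$ are edges, while $zx$, $zx'$ and $yx$ are not. So $\{z,y,x,x'\}$ induces $P_4$ or $2K_2$.

Each vertex occurs in boundedly many of the triples $(y,x,x')$. We therefore obtain a large packing of triples which all form the same graph $F\in\{P_4,2K_2\}$ with $z$. By Lemma \ref{fit}(b), $H$ fits into $F$ and one split tile from each other $V_j$. Every split tile contains a copy of its piece of $H$ joined to $z$ in any way we wish. Lemma \ref{cross} now yields an induced $H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Take the vertices $z\in Z$ in turn. By Lemmas \ref{absorb} and \ref{cross}, there are unused classes, one from each $\cC_i$, which form a stable set together with $z$. Give this set its own colour and remove its classes. Each $\cC_i$ is left with $c'=c-|Z|\ge\eta n$ classes.

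We show by induction on $j$ that what remains of $V_1\cup\dots\cup V_j$ has a partition $\cD_j$ into $c'$ stable sets of size at most $4j$, which can be computed from $G[V_1],\dots,G[V_j]$, the edges between them, and $O(\log n)$ bits. Take $\cD_1=\cC_1$.

Given $\cD_{j-1}$, form a bipartite graph by joining a class of $\cD_{j-1}$ to a class of $\cC_j$ when their union is stable. By Lemma \ref{local}, applied to each class and the packing on the other side, this graph has minimum degree at least $c'/M$. If it had no perfect matching, Hall's theorem would give non-empty $\cA\subseteq\cD_{j-1}$ and $\cB\subseteq\cC_j$ with no edges between them and $|\cA|+|\cB|>c'$. The degree bound gives $|\cA|,|\cB|\le c'-c'/M$, so both have size more than $c'/M$. This contradicts Lemma \ref{cross}. We obtain $\cD_j$ by merging classes along the first perfect matching.

Finally, $\cD_r$ and the $|Z|$ colours already used form a $c$-colouring of $G$.
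\end{proof}

\begin{thebibliography}{99}

\bibitem{ABBM} N. Alon, J. Balogh, B. Bollob\'as and R. Morris, The structure of almost all graphs in a hereditary property, {\it J. Combin. Theory Ser. B} 101 (2011), 85--110. Numbering as in arXiv:0905.1942.

\bibitem{BB} J. Balogh and J. Butterfield, Excluding induced subgraphs: critical graphs, {\it Random Structures Algorithms} 38 (2011), 100--120.

\bibitem{EKR} P. Erd\H{o}s, D. Kleitman and B. Rothschild, Asymptotic enumeration of $K_n$-free graphs, {\it Atti dei Convegni Lincei} 17 (1976), 19--27.

\bibitem{G87} A. Gy\'arf\'as, Problems from the world surrounding perfect graphs, {\it Zastos. Mat.} 19 (1987), 413--441.

\bibitem{KKOT} J. Kim, D. K\"uhn, D. Osthus and T. Townsend, Forbidding induced even cycles in a graph: typical structure and counting, {\it J. Combin. Theory Ser. B} 131 (2018), 170--219.

\bibitem{LV} M. Li and P. Vit\'anyi, {\it An Introduction to Kolmogorov Complexity and Its Applications}, third edition, Springer, 2008.

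\bibitem{NY} S. Norin and Y. Yuditsky, Typical structure of hereditary graph families. I. Apex-free families, arXiv:2007.00686.

\bibitem{PS91} H. J. Pr\"omel and A. Steger, Excluding induced subgraphs: quadrilaterals, {\it Random Structures Algorithms} 2 (1991), 55--71.

\bibitem{PS92} H. J. Pr\"omel and A. Steger, Almost all Berge graphs are perfect, {\it Combin. Probab. Comput.} 1 (1992), 53--79.

\bibitem{R} B. Reed, The global structure of a typical graph without $H$ as an induced subgraph when $H$ is a cycle, arXiv:2506.03544.

\bibitem{RYchi} B. Reed and Y. Yuditsky, The asymptotic $\chi$-boundedness of hereditary families, arXiv:2506.01070.

\bibitem{RY} B. Reed and Y. Yuditsky, Typical $T$-free graphs, arXiv:2506.01067.

\bibitem{Se} D. Seinsche, On a property of the class of $n$-colorable graphs, {\it J. Combin. Theory Ser. B} 16 (1974), 191--193.

\bibitem{Sh} J. B. Shearer, A note on the independence number of triangle-free graphs, {\it Discrete Math.} 46 (1983), 83--87.

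\bibitem{S81} D. P. Sumner, Subtrees of a graph and the chromatic number, in {\it The Theory and Applications of Graphs}, Wiley, 1981, 557--576.

\bibitem{W} E. S. Wolk, A note on ``The comparability graph of a tree'', {\it Proc. Amer. Math. Soc.} 16 (1965), 17--20.

\end{thebibliography}

\end{document}
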